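\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbf V}
\newcommand{\Nil}{\mathbf N_3}
\newcommand{\AAp}{\mathbf{AA}_p}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\PiP}{\ensuremath{\Pi_2^{\mathsf P}}}
\newcommand{\BLength}{\textnormal{\textsc{Binary Length}}}
\newcommand{\BDiameter}{\textnormal{\textsc{Binary Diameter}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\diam}{diam}
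\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dft}{def}

\title{Length and Diameter in Permutation Groups:\\ Few Generators and Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary diameter problem asks whether the diameter of a permutation group with respect to given generators is at most a number written in binary.
Lohrey and Thumm (2026) proved that it is \PSPACE-complete for solvable groups of derived length three, using polynomially many generators.
We show that it is \PSPACE-complete for $3$-step nilpotent groups with a constant number of generators, and that the same holds for the binary length problem.
This answers four of their questions.
We also prove a converse: in every variety of groups that does not contain all $3$-step nilpotent groups, the two problems with a constant number of generators belong to \PiP\ and \NP, respectively.
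For an unbounded number of generators, we classify all solvable varieties.
Here there is one further source of \PSPACE-hardness for each prime~$p$, namely the extensions of abelian groups by elementary abelian $p$-groups.
\end{abstract}

\section{Introduction}

Membership in a permutation group can be decided in polynomial time~\cite{FHL80}, but finding a shortest word for a given element is much harder.
How much harder depends on the structure of the group and on the number of generators.
This paper determines which group laws leave room for \PSPACE-hardness when the number of generators is bounded, and does the same for solvable varieties without such a bound.

\subsection{The Two Problems}

Let $\Sigma$ generate a finite group~$G$.
We write $\ell(g,\Sigma)$ for the least length of a word over~$\Sigma$ with value~$g$, and $\diam(G,\Sigma)$ for the maximum of $\ell(g,\Sigma)$ over all $g\in G$.
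Inverses of generators may be used only if they belong to~$\Sigma$, and $\Sigma$ is \emph{symmetric} if $\Sigma=\Sigma^{-1}$.
The problem \BDiameter\ is the following.
\begin{quote}
\textbf{Input:} Permutations $\Sigma\subseteq\Sym(d)$, given as lists of images, and $k\in\N$ in binary.\\
\textbf{Question:} Is $\diam(\langle\Sigma\rangle,\Sigma)\le k$?
\end{quote}
In \BLength, we are also given $g\in\langle\Sigma\rangle$ and ask whether $\ell(g,\Sigma)\le k$.

\subsection{Previous Work}

Both problems belong to \PSPACE.
For elementary abelian $2$-groups, the length problem is \NP-hard~\cite{EG81} and the diameter problem is \PiP-hard~\cite{McL84,LR23}.
Jerrum~\cite{Jer85} showed that \BLength\ is \PSPACE-complete for two generators.

Lohrey and Thumm~\cite{LT26} proved that \BDiameter\ is \PSPACE-complete, as conjectured in~\cite{LR23}, and that solvable groups of derived length three suffice.
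They also showed that \BLength\ is \PSPACE-complete for $3$-step nilpotent groups, and they placed length and diameter for $2$-step nilpotent groups in \NP\ and \PiP.
They asked whether \BDiameter\ is \PSPACE-complete (i) for $3$-step nilpotent groups, (ii) for metabelian groups, and (iii) for generating sets of bounded size, and (iv) whether their hardness result for \BLength\ survives a bound on the number of generators.

\subsection{Our Results}

Since $3$-step nilpotent groups are metabelian, our first theorem answers all four questions.

\begin{theorem}[Class Three with Few Generators]\label{thm:main}
There is an absolute constant $r_0$ such that \BDiameter\ and \BLength\ are \PSPACE-complete for symmetric generating sets of size at most~$r_0$ of $3$-step nilpotent groups.
Groups of the form $\UT_4(\Z/P\Z)^4\times C_q$ suffice.
\end{theorem}

A \emph{variety} is the class of all groups that satisfy a given set of laws.
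Let $\Nil$ be the variety of $3$-step nilpotent groups.
Our second theorem shows that, unless $\PSPACE=\PiP$, it is the unique smallest variety for which a bounded number of generators gives \PSPACE-hardness.

\begin{theorem}[Bounded Generating Sets]\label{thm:bounded}
Let $\V$ be any variety with $\Nil\not\subseteq\V$, and fix~$r$.
For groups in~$\V$ given by at most $r$ generators, \BLength\ is in \NP\ and \BDiameter\ is in \PiP.
\end{theorem}

Without a bound on the number of generators, further hard varieties appear.
For a prime~$p$, let $\AAp$ be the variety of groups that have an abelian normal subgroup whose quotient is an elementary abelian $p$-group.
A variety is \emph{solvable} if its members are solvable of bounded derived length.

\begin{theorem}[Unbounded Generating Sets]\label{thm:unbounded}
Let $\V$ be a variety.
\begin{enumerate}
\item If $\V$ contains $\Nil$ or some $\AAp$, then \BLength\ and \BDiameter\ for groups in~$\V$ are \PSPACE-complete, even for symmetric generating sets.
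\item If $\V$ is solvable and contains none of these varieties, then the two problems are in \NP\ and \PiP, respectively. They are complete for these classes if $C_2\in\V$.
\end{enumerate}
\end{theorem}

We have not optimized~$r_0$.
In view of Jerrum's theorem one might hope for two generators, but this would collapse \PSPACE\ to \PiP.

\begin{proposition}\label{pro:two}
For every fixed~$c$, the restriction of \BDiameter\ to two-element generating sets of $c$-step nilpotent groups is in \PiP.
\end{proposition}

Table~\ref{tab} shows the resulting picture, including the one case that we do not settle.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Variety & Boundedly Many Generators & Any Number\\
\midrule
contains $\Nil$ & \PSPACE-complete & \PSPACE-complete\\
contains some $\AAp$, but not $\Nil$ & in \PiP & \PSPACE-complete\\
contains neither, solvable & in \PiP & in \PiP\\
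contains neither, not solvable & in \PiP & open in general\\
\bottomrule
\end{tabular}
\caption{Complexity of \BDiameter. For \BLength, replace \PiP\ by \NP.}\label{tab}
\end{table}

\subsection{Technical Overview}

\subsubsection*{Lower Bounds}
The reduction from length to diameter in~\cite{LT26} passes through a wreath product, which destroys nilpotency.
Ours adds only a cyclic direct factor.
In this factor, short words for the element of order two must solve a knapsack equation, whose solutions correspond to a few prescribed patterns of letters.
One pattern encodes the length instance, and the others produce exactly the nontrivial group elements.
To obtain length instances with few generators, we apply the sum-of-squares test of~\cite{LT26} to a fixed counter machine.

\subsubsection*{Upper Bounds}
A word can be compressed without changing its value in any $2$-step nilpotent group~\cite{LT26}.
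In the varieties that we consider, the error caused by such a compression lies in a subgroup whose order has only small prime divisors.
For Theorem~\ref{thm:bounded}, we first insert a short factor that can absorb every possible error.
For Theorem~\ref{thm:unbounded}(b), a zero-sum argument selects compressions whose errors cancel.

\subsection{Further Related Work}

The parameterized diameter problem is classified in~\cite{Loh26}.
Theorem~\ref{thm:bounded} uses the diameter bounds of Eberhard, Maini, Sabatini, and Tracey~\cite{EMST26}, and it depends on the classification of finite simple groups.
The structural statements in Section~\ref{sec:var} are close to classical theorems on solvable varieties due to Kargapolov and Churkin and to Groves; see~\cite{Gro71}.
We prove the versions for finite groups that we need.
Our compression of paths is related to Bodart's work on rational subsets of the Heisenberg group~\cite{Bod24}.

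\subsection{Organization}

Sections~\ref{sec:red} and~\ref{sec:hard} contain the lower bounds.
Section~\ref{sec:var} describes the finite groups in the remaining varieties, and Sections~\ref{sec:bounded}--\ref{sec:two} contain the upper bounds.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}

\subsection{Groups}

Hardness refers to polynomial-time many-one reductions.
When a problem is restricted to a variety, membership of the input group in the variety is a promise.

We write $[g,h]=g^{-1}h^{-1}gh$, $\gamma_1(G)=G$, and $\gamma_{i+1}(G)=[\gamma_i(G),G]$.
This indexing is shifted by one against~\cite{LT26}; for us, $G$ is $c$-step nilpotent if $\gamma_{c+1}(G)=1$.
The subgroup generated by all $e$-th powers is~$G^e$.
For a set~$\pi$ of primes, a finite group is a \emph{$\pi$-group} if all prime divisors of its order lie in~$\pi$.
We let $\diam^{\pm}(G)$ be the largest diameter of~$G$ with respect to a symmetric generating set.

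Given $B$ in binary, we can compute in polynomial time a product $P>B$ of the first few odd primes, and these primes are polynomially bounded.
By the Chinese remainder theorem, the groups $C_{P^e}$ and $\UT_4(\Z/P\Z)$ then have efficiently computable faithful permutation representations, of degrees $\sum_{p\mid P}p^e$ and $\sum_{p\mid P}p^4$ (for fixed~$e$).

For Theorem~\ref{thm:bounded} we need the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(Jones~\cite{Jon74} and the classification.)} A variety other than that of all groups contains only finitely many nonabelian finite simple groups.
\item \textup{(Restricted Burnside problem~\cite{HH56,Zel91}.)} The order of a finite $r$-generated group of exponent dividing~$e$ is bounded in terms of $r$ and~$e$.
\item \textup{(\cite[Thm.~B]{HH56}.)} In a finite $q$-solvable linear group in characteristic~$q$ without nontrivial normal $q$-subgroups, every element of order~$q$ has a minimal polynomial of degree at least $q-1$.
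\item \textup{(\cite[Thm.~1.1]{EMST26}.)} If the nonabelian composition factors of a finite group~$G$ come from a fixed finite list, then $\diam^{\pm}(G)$ is at most the exponent of~$G$ times a polynomial in $\log|G|$.
\end{enumerate}
\end{theorem}

\subsection{Words}

Identify the letters of an alphabet~$A$ with the unit vectors of~$\Z^A$.
For $w=a_1\cdots a_n$, let
\[
\cnt(w)=\sum_i a_i\in\Z^A,\qquad \area(w)=\sum_{i<j}a_i\wedge a_j\in\textstyle\bigwedge^2\Z^A .
\]
Then
\begin{equation}\label{eq:area}
\area(uv)=\area(u)+\area(v)+\cnt(u)\wedge\cnt(v).
\end{equation}
Two words are \emph{equivalent}, written $u\sim v$, if they agree in $\cnt$ and $\area$.
This means that they have the same $2$-profile in the sense of~\cite{LT26}.
By~\eqref{eq:area}, equivalence is preserved by concatenation and by homomorphisms of free monoids.
Equivalent words have the same length, and they have the same image under every homomorphism to a $2$-step nilpotent group~\cite[Lem.~5.3]{LT26}.

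A \emph{run} is a maximal nonempty factor consisting of copies of one letter.
The next lemma is \cite[Lem.~5.7]{LT26} together with the main step of its proof, which rests on~\cite{ES06}.

\begin{lemma}\label{lem:runs}
Let $w\in A^*$, let $a\in A$, and let $\rho=\lceil\log_2(|w|^2+1)\rceil$.
One can replace the runs of~$a$ in~$w$ by other powers of~$a$, at most $|A|\rho$ of them nonempty, so that the result is equivalent to~$w$.
This does not increase the number of runs of any other letter.
Hence $w$ is equivalent to a word with at most $|A|^2\rho$ runs.
\end{lemma}

A \emph{power expression} for~$w$ is a factorization $w=z_1^{n_1}\cdots z_s^{n_s}$ with nonempty words~$z_i$, and its \emph{size} is $\sum_i|z_i|$.
With exponents in binary, its length and its value in a permutation group can be computed in polynomial time.
Suppose that, in some class of instances, every element of length at most~$k$ is represented by a word of length at most~$k$ with a power expression of polynomial size.
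Then \BLength\ is in \NP\ for this class.
Quantifying over all group elements, and testing membership by~\cite{FHL80}, puts \BDiameter\ in \PiP.
Theorems~\ref{thm:bounded} and~\ref{thm:unbounded}(b) are proved in this way.

\section{From Length to Diameter}\label{sec:red}

A \emph{polycyclic sequence} for a finite group~$U$ is a generating sequence $t_1,\dots,t_h$ such that each $K_i=\langle t_{i+1},\dots,t_h\rangle$ is normal in~$K_{i-1}$, of some index $n_i\ge2$.

\begin{theorem}\label{thm:red}
Suppose that we are given a permutation group~$U$ with a polycyclic sequence of length $h\ge1$ and its indices, a set $\Sigma_0\subseteq U$, an element $g_0\in U$, and $k\ge1$ in binary.
In polynomial time, one can compute a permutation group $G\cong U\times C_q$, a symmetric generating set~$\Delta$ of~$G$ with $|\Delta|\le2|\Sigma_0|+O(h^2)$, an element $g_*\in G$, and a number~$m$ such that
\[
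g_0\text{ is a product of at most $k$ elements of }\Sigma_0
\iff \ell(g_*,\Delta)\le m
\iff \diam(G,\Delta)\le m .
\]
\end{theorem}

\paragraph{Proof Outline.}
Call the input \emph{positive} if the first condition holds.
Step~1 turns this condition into the statement that certain patterns cover~$U$.
Step~2 describes the patterns by one equation, and Step~3 enforces this equation with a cyclic group.
The use of a letter~$g_0^{-1}$, and of a cyclic factor as a clock, is taken from~\cite[Sec.~3]{LT26}.

\subsection{Step 1: The Patterns}

Let $\Gamma_i=\{1,t_{i+1},\dots,t_h\}$ and $s=n_1+\dots+n_h$.
For every $n\ge s$, each element of~$K_i$ is a product of exactly $n$ elements of~$\Gamma_i$.

A \emph{pattern} consists of an element of~$U$, its \emph{leader}, and a list of \emph{classes} $(S,c)$ with $S\subseteq U$ and $c\ge1$.
A word \emph{fits} the pattern if it consists, in any order, of the leader and, for each class $(S,c)$, exactly $c$ letters from~$S$.
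We use $h+1$ patterns.
\begin{itemize}
\item Pattern $0$ has the leader $g_0^{-1}$ and the class $(\Sigma_0\cup\{1\},k)$.
\item For $1\le i\le h$, pattern~$i$ has the leader~$t_i$, the class $(\Gamma_i,s)$, and, if $n_i>2$, the class $(\{1,t_i\},n_i-2)$.
\end{itemize}
Let $Y\subseteq U$ be the set of values of words that fit some pattern.

\begin{lemma}\label{lem:patterns}
If the input is positive, then $Y=U$. Otherwise, $1\notin Y$.
\end{lemma}

\begin{proof}
A word fitting pattern $i\ge1$ has its value in $t_i^jK_i$ for some $1\le j<n_i$, and every element of these cosets occurs.
So pattern~$i$ yields $K_{i-1}\setminus K_i$, and together these patterns yield $U\setminus\{1\}$.
Cyclic rotations of a word with value~$1$ also have value~$1$.
Hence pattern~$0$ yields~$1$ if and only if the input is positive.
\end{proof}

\subsection{Step 2: The Knapsack Equation}

Number the classes of all patterns as $(S_1,c_1),\dots,(S_t,c_t)$.
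Let $b=1+c_1+\dots+c_t$, and give class~$\tau$ the \emph{weight} $a_\tau=2(b^t+b^{\tau-1})$.
Let $\sigma_i$ be the sum of $c_\tau a_\tau$ over the classes of pattern~$i$.
Choose a product~$\kappa$ of the first few odd primes with $\kappa\ge\max\{s,15\}$ and $\kappa>2\sigma_i$ for all~$i$.
The leader of pattern~$i$ gets the weight $\kappa-\sigma_i$.
All weights lie between $1$ and~$\kappa$.

\begin{lemma}\label{lem:knapsack}
A multiset of leaders and classes has total weight~$\kappa$ if and only if it consists of the leader of one pattern and $c_\tau$ copies of each class~$\tau$ of that pattern.
\end{lemma}

\begin{proof}
The multisets described have weight~$\kappa$.
Conversely, take a multiset of weight~$\kappa$.
It contains a leader, because $\kappa$ is odd and all $a_\tau$ are even.
It contains only one, because leaders weigh more than $\kappa/2$.
Let this be the leader of pattern~$i$, and let $x_\tau$ be the multiplicity of class~$\tau$. Then
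\[
\sum_\tau x_\tau(b^t+b^{\tau-1})=\sigma_i/2\le(b-1)(b^t+b^{t-1})<b^{t+1}.
\]
Thus all $x_\tau$ are less than~$b$, and they are the lowest $t$ digits of $\sigma_i/2$ in base~$b$.
So they are uniquely determined by~$i$.
\end{proof}

\subsection{Step 3: The Clock}

Set
\[
u=\kappa+1,\qquad D=\kappa^2,\qquad K=\kappa^3,\qquad L=2K,\qquad m=\frac{\kappa^4+1}{2},\qquad q=2\kappa^7 .
\]
Then $\gcd(u,D)=1$, $K=Du-D$, $q/2=mL-K$, and $m\ge6K$.
Let $G=U\times\Z/q\Z$ and $g_*=(1,q/2)$.
The set $\Delta^+$ consists of the following letters $(a,L-\delta)$, where we call $\delta$ the \emph{discount}.
\begin{itemize}
\item The \emph{idle letter} has $a=1$ and $\delta=0$.
\item The \emph{free letters} have $a\in\Gamma_0$ and $\delta\in\{u,u+D\}$.
\item For the \emph{pattern letters}, $a$ is a leader or an element of some~$S_\tau$, and $\delta$ is $D$ times the corresponding weight.
\end{itemize}
All discounts lie between $0$ and~$K$.
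Let $\Delta=\Delta^+\cup(\Delta^+)^{-1}$.
The idle and free letters generate $(1,u)$ and $(1,D)$, hence the cyclic factor, and hence~$G$.
The size bound and the time bound in Theorem~\ref{thm:red} are clear from the construction.

\begin{proposition}\label{pro:no}
If $\ell(g_*,\Delta)\le m$, then $1\in Y$.
\end{proposition}

\begin{proof}
Take a word for~$g_*$ with at most $m$ letters, and add the integers $\pm(L-\delta)$ belonging to its letters.
The sum is congruent to $q/2$ modulo~$q$ and has absolute value at most $mL<3q/2$.
So it equals $\pm(mL-K)$.
Since $g_*=g_*^{-1}$, we may invert the word and assume that the sum is $mL-K$.
This exceeds $(m-1)L$.
Hence the word consists of exactly $m$ letters from~$\Delta^+$, with total discount~$K$.

Let $j$ be the number of free letters.
Reducing the total discount modulo~$D$ gives $D\mid j$, whereas $ju\le K<Du$.
Thus $j=0$, and the pattern letters have total weight~$\kappa$.
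By Lemma~\ref{lem:knapsack}, their first components form a word that fits a pattern, and this word has value~$1$.
\end{proof}

\begin{proposition}\label{pro:yes}
If $Y=U$, then $\diam(G,\Delta)\le m$.
\end{proposition}

\begin{proof}
Let $g\in U$ and $K\le c<3K$.
We first find a word over~$\Delta^+$, without idle letters, that has first component~$g$ and total discount~$c$.
Write $c-K=ju+iD$ with $0\le j<D$ and $i\in\Z$.
\begin{itemize}
\item If $i=0$, we use pattern letters for~$g$, with total discount~$K$, followed by $j$ copies of $(1,L-u)$.
\item If $i>0$, then $c=(D+j)u+(i-1)D$ and $i<2\kappa\le D$.
We use $D+j$ free letters, of which $i-1$ have discount $u+D$.
\item If $i<0$, then $D\le|i|D\le ju<Du$, which gives $j\ge\kappa$ and $|i|\le\kappa$.
Since $c=ju+(\kappa+i)D$, we can use $j$ free letters, of which $\kappa+i$ have discount $u+D$.
\end{itemize}
In the last two cases there are at least $\kappa\ge s$ free letters, so their first components can be chosen with product~$g$.

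Now let $(g,x)\in G$.
As $\Delta$ is symmetric, we may assume $0\le x\le q/2$.
Write $x=m'L-c$ with $K\le c<3K$; then $1\le m'\le m$.
The word found above has $n\le c$ letters and value $(g,nL-c)$.
Appending the $(m'-n)$-th power of the idle letter gives a word for $(g,x)$ of length
$n+|m'-n|\le\max\{m',6K\}\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For a positive input, Lemma~\ref{lem:patterns} and Proposition~\ref{pro:yes} give $\diam(G,\Delta)\le m$.
This implies $\ell(g_*,\Delta)\le m$.
The latter implies that the input is positive, by Proposition~\ref{pro:no} and Lemma~\ref{lem:patterns}.
\end{proof}

\section{Two Families of Hard Groups}\label{sec:hard}

We now prove Theorems~\ref{thm:main} and~\ref{thm:unbounded}(a).
The method of recording failed tests, the $4\times4$ matrices, and the padding by dummy tests come from~\cite[Sec.~4]{LT26}.
We make two changes: we store the entire tape in a fixed number of counters, and we add a second kind of test that works in~$\AAp$.

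\subsection{Register Machines}

Let $R$ be $\Z$, or $\Z/p\Z$ for a fixed prime~$p$.
A \emph{machine} over~$R$ has a finite set~$I$ of registers and a finite set~$\Theta$ of operations.
An operation~$\theta$ consists of a set $I_\theta\subseteq I$, test values $x_{\theta,i}\in R$ for $i\in I_\theta$, and an increment $\delta_\theta\in R^I$.
It maps $\mathbf t\in R^I$ to $\mathbf t+\delta_\theta$, and this step is \emph{legal} if $t_i=x_{\theta,i}$ for all $i\in I_\theta$.
Fix a \PSPACE-complete language~$\mathcal L$.

\begin{lemma}\label{lem:machine}
From a word~$w$, one can compute in polynomial time a machine over~$R$, tuples $\mathbf u,\mathbf v\in R^I$, and a number $N\ge1$ with the following properties.
If $w\in\mathcal L$, then at most $N$ legal steps lead from $\mathbf u$ to~$\mathbf v$.
If $w\notin\mathcal L$, then no sequence of legal steps does.
For $R=\Z$, the machine has four registers and does not depend on~$w$.
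\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine that decides~$\mathcal L$ in polynomial space.
We assume that it erases its tape and returns its head to the first cell before accepting.
Its running time is at most exponential.

For $R=\Z/p\Z$, take one register for each pair of a state and a head position, and one for each pair of a cell and a symbol.
A register holds $1$ if its pair describes the current configuration, and $0$ otherwise.
For each transition and head position there is an operation that tests the two relevant registers for~$1$ and performs the update by adding a constant vector.

For $R=\Z$, we use Minsky's simulation by counters~\cite{Min67}.
Let the tape symbols be $0,\dots,b-1$, with blank~$0$.
Register~$x_1$ stores the cells to the left of the head, and register~$x_2$ stores the remaining cells.
Both are numbers in base~$b$ whose lowest digit is nearest to the head.
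A register~$z$ is zero between subroutines.
The fourth register holds the line number of a fixed nondeterministic program, and every operation tests and updates it.

For $\alpha\ge1$, the routine $\mathrm{Move}(x,y;\alpha,\beta,\gamma)$ repeats the operation ``subtract $\alpha$ from~$x$ and add $\beta$ to~$y$'' any number of times.
It then tests $x=\gamma$ and subtracts $\gamma$ from~$x$.
Started with $y=0$, it can be completed legally if and only if $x=\alpha n+\gamma$ for some $n\ge0$.
The completion is then unique, takes $n+1$ steps, and leaves $x=0$ and $y=\beta n$.
Therefore
\[
\mathrm{Move}(x,z;b,1,a),\ \mathrm{Move}(z,x;1,1,0)
\]
can be completed exactly if the lowest digit of~$x$ is~$a$, and it removes this digit.
Likewise, $\mathrm{Move}(x,z;1,b,0)$, $\mathrm{Move}(z,x;1,1,0)$, followed by adding $a$ to~$x$, appends the lowest digit~$a$.
A step of the Turing machine is simulated by at most four such subroutines on $x_1$ and~$x_2$, with one branch for each digit to be removed.
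The counters stay exponentially bounded in this simulation, so we can take $N=2^{\mathrm{poly}(|w|)}$.
\end{proof}

\subsection{Recording Failed Tests}

For each register~$i$, add an operation with increment zero that tests register~$i$ for~$v_i$.
This does not affect Lemma~\ref{lem:machine}.
Let $k=N(|I|+1)$.
If $w\in\mathcal L$, appending such dummy tests gives at most $k$ legal steps from $\mathbf u$ to~$\mathbf v$ that test each register exactly $N$ times.

We define a group~$W$, a homomorphism $T\colon R\to W$, and an element $Z\in W$, and we write $Z_y=T(y)ZT(-y)$.
In both cases below, $P$ is a product of the first few odd primes.

\paragraph{The Case $R=\Z$.}
Let $C\ge1$ bound the absolute values of all test values and of all entries of $\mathbf u$, $\mathbf v$, and the increments.
Let $B=(k+2)C$, choose $P>kB^2$, and let $W=\UT_4(\Z/P\Z)$ with
\[
T(t)=\begin{pmatrix}1&t&t^2&0\\0&1&2t&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
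Z=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad
Z_y=\begin{pmatrix}1&0&0&y^2\\0&1&0&2y\\0&0&1&1\\0&0&0&1\end{pmatrix}.
\]

\paragraph{The Case $R=\Z/p\Z$.}
Choose $P>k$ and let $W=C_P\wr C_p$, a permutation group of degree $p$ times that of~$C_P$.
Let $T$ be an isomorphism onto the top group, and let $Z$ generate one coordinate of the base group.
Then the elements~$Z_y$ generate the $p$ different coordinates.

\medskip
Let $n\le k$ and $t,y_1,\dots,y_n\in R$, all of absolute value at most~$B$ if $R=\Z$. Then
\begin{equation}\label{eq:test}
Z_{y_1}\cdots Z_{y_n}T(t)=Z^N\quad\Longrightarrow\quad t=y_1=\dots=y_n=0 .
\end{equation}
For $R=\Z$, the entries $(1,2)$ and $(1,4)$ show that $P$ divides $t$ and $\sum_jy_j^2$, both of which have absolute value less than~$P$.
For $R=\Z/p\Z$, the top group gives $t=0$.
The number of occurrences of each $y\ne0$ among the~$y_j$ is then divisible by~$P$, and hence zero.

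Let $U=W^I$.
Define $a_\theta,g_0\in U$ by
\[
(a_\theta)_i=\begin{cases}Z_{-x_{\theta,i}}\,T(\delta_{\theta,i})&\text{if }i\in I_\theta,\\ T(\delta_{\theta,i})&\text{otherwise,}\end{cases}
\qquad (g_0)_i=T(-u_i)\,Z^N\,T(v_i),
\]
and let $\Sigma_0=\{a_\theta:\theta\in\Theta\}$.

\begin{proposition}\label{pro:sim}
We have $w\in\mathcal L$ if and only if $g_0$ is a product of at most $k$ elements of~$\Sigma_0$.
\end{proposition}

\begin{proof}
Apply any operations $\theta_1,\dots,\theta_j$ with $j\le k$ to~$\mathbf u$, legal or not, and let $\mathbf t$ be the result.
Since $T(t)Z_{-x}=Z_{t-x}T(t)$, we have
\[
T(u_i)\,(a_{\theta_1}\cdots a_{\theta_j})_i=Z_{y_1}\cdots Z_{y_n}T(t_i),
\]
where $y_1,\dots,y_n$ are the differences between the actual value and the test value in the tests of register~$i$.
So the product equals~$g_0$ if and only if $Z_{y_1}\cdots Z_{y_n}T(t_i-v_i)=Z^N$ for every~$i$.
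This holds for the padded sequence of steps if $w\in\mathcal L$.
Conversely, by~\eqref{eq:test}, it forces all steps to be legal and $\mathbf t=\mathbf v$.
\end{proof}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=\Z$.
Then $|\Sigma_0|$ is bounded by a constant and $U=\UT_4(\Z/P\Z)^4$.
The six elementary matrices, ordered by distance from the diagonal, form a polycyclic sequence for~$W$ with all indices equal to~$P$.
So $U$ has such a sequence of length~$24$.
Theorem~\ref{thm:red} and Proposition~\ref{pro:sim} reduce $\mathcal L$ to both problems for a symmetric generating set of bounded size of the $3$-step nilpotent group $U\times C_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}(a)]
It remains to treat~$\AAp$, for which we take $R=\Z/p\Z$.
The elements $T(1),Z_0,\dots,Z_{p-1}$ form a polycyclic sequence for~$W$.
The same reduction applies, and it produces the group $(C_P\wr C_p)^I\times C_q\in\AAp$.
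\end{proof}

\section{Finite Groups in the Remaining Varieties}\label{sec:var}

\begin{proposition}\label{pro:structure}
Let $\V$ be a variety with $\Nil\not\subseteq\V$.
\begin{enumerate}
\item There are $e\ge1$ and a finite set~$\pi$ of primes such that $\gamma_3(G^e)$ is a $\pi$-group for every finite $G\in\V$.
\item If $\V$ contains no $\AAp$, then this holds with $e=1$.
\end{enumerate}
\end{proposition}

This is trivial if $\V$ has finite exponent.
We therefore assume in this section that $\Z\in\V$, so that all laws of~$\V$ lie in the derived subgroup of the free group~$F$.
The letter~$q$ now denotes a prime, and ``large'' means large in terms of~$\V$.

\begin{lemma}\label{lem:class}
For large~$q$, every finite $q$-group in~$\V$ is $2$-step nilpotent.
\end{lemma}

\begin{proof}
Some law~$w$ of~$\V$ lies outside $\gamma_4(F)$.
Recall that $\bigoplus_i\gamma_i(F)/\gamma_{i+1}(F)$ is a free Lie ring.
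Taking a commutator with a new variable if necessary, we may thus assume that $w\in\gamma_3(F)\setminus\gamma_4(F)$.
Its class is a nonzero homogeneous Lie polynomial~$\omega$ of degree three.

Let $Q$ be the free group of rank three of $\V\cap\Nil$, and let $\mathfrak g=\mathbb Q\otimes\bigoplus_i\gamma_i(Q)/\gamma_{i+1}(Q)$.
The values of~$\omega$ in~$\mathfrak g$ depend only on the components of degree one, and $\omega$ vanishes on $Q/\gamma_2(Q)$.
By homogeneity, $\omega$ is an identity of~$\mathfrak g$.
Linearization gives an identity
\[
\alpha[[x,y],z]+\beta[[x,z],y]=0\qquad\text{with }(\alpha,\beta)\ne(0,0).
\]
Substituting $z=x$ or $y=x$ yields the identity $[[x,y],x]=0$.
So $[[x,y],z]$ is alternating, and the Jacobi identity shows that it vanishes.
Hence $\gamma_3(Q)$ is finite.
If $q\nmid|\gamma_3(Q)|$, then every finite $q$-group $H\in\V$ satisfies $\gamma_3(H)=\gamma_4(H)$, and thus $\gamma_3(H)=1$.
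\end{proof}

Next we consider actions on abelian normal subgroups, written additively.
Every word $w(x_1,\dots,x_j)\in[F,F]$ has \emph{derivatives} $f_1,\dots,f_j\in\Z[X_1^{\pm1},\dots,X_j^{\pm1}]$ such that
\[
w(g_1m_1,\dots,g_jm_j)=\sum_i m_i\,f_i(g_1,\dots,g_j)
\]
whenever the $g_i$ commute with each other and the $m_i$ lie in an abelian normal subgroup~$M$.
If $w$ is a law of the ambient group, every $f_i(g_1,\dots,g_j)$ therefore annihilates~$M$.
By the Magnus embedding~\cite{Mag39}, $w$ is a law of all metabelian groups if and only if all $f_i$ are zero.
Similarly, it is a law of~$\AAp$ if and only if all $f_i$ vanish in the group ring $\Z[C_p^j]$.

As $\Nil\not\subseteq\V$, some law of~$\V$ has a nonzero derivative.
Substituting suitable powers of one variable, and multiplying by a power of that variable, we obtain a nonzero polynomial $f\in\Z[X]$, say of degree~$n$, with the following property.
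In every group of~$\V$, the operator $f(g)$ annihilates every abelian normal subgroup~$M$, for every element~$g$.
If $q$ is large and $M$ is a finite elementary abelian $q$-group, it follows that
\begin{equation}\label{eq:eigen}
\text{every eigenvalue of $g$ on $M$ has multiplicative order at most $n$,}
\end{equation}
since all powers of such an eigenvalue are roots of~$f$ modulo~$q$.

\begin{proof}[Proof of Proposition~\ref{pro:structure}]
If $q$ is large and a finite group $H\in\V$ has a normal $q$-complement, then $q\nmid|\gamma_3(H)|$ by Lemma~\ref{lem:class}.
So it suffices to find such complements for all large~$q$.

(a) Let $e=n!$, let $G\in\V$ be finite, and let $q>n+1$ be large.
By Theorem~\ref{thm:known}(a), $G$ is $q$-solvable.
Let $M$ be a chief factor of~$G$ that is a $q$-group.
The group $G/C_G(M)$ acts faithfully and irreducibly on~$M$, so it has no nontrivial normal $q$-subgroup.
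Its elements have minimal polynomials of degree at most~$n$.
By Theorem~\ref{thm:known}(c), its order is prime to~$q$.
Hence every $g\in G$ acts semisimply on~$M$, and $g^e$ acts trivially by~\eqref{eq:eigen}.
Thus $G^e$ has a normal series in which each factor is central or has order prime to~$q$.
Such a group has a normal $q$-complement.

(b) For each prime $p\le n$, fix a law of~$\V$ that fails in~$\AAp$, and a derivative~$h_p$ of this law that is nonzero in $\Z[C_p^j]$.
For large~$q$, each $h_p$ remains nonzero in $\F_q[C_p^j]$.

Suppose that a finite $G\in\V$ has no normal $q$-complement.
By the normal complement theorem of Frobenius, some $g\in G$ normalizes a $q$-subgroup~$Q$ and induces on it an automorphism of prime order $p\ne q$.
This automorphism is nontrivial on the Frattini quotient $M=Q/\Phi(Q)$, so it has an eigenvalue~$\zeta$ of order~$p$.
Now $M$ is an abelian normal subgroup of $\langle g\rangle Q/\Phi(Q)\in\V$.
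Hence $p\le n$ by~\eqref{eq:eigen}, and $h_p(\zeta^{a_1},\dots,\zeta^{a_j})=0$ for all integers~$a_i$.
So all characters of $C_p^j$ over $\overline{\F}_q$ annihilate~$h_p$.
As $p\ne q$, this means that $h_p=0$ in $\F_q[C_p^j]$, a contradiction.
\end{proof}

\section{Bounded Generating Sets}\label{sec:bounded}

Theorem~\ref{thm:bounded} will follow from Proposition~\ref{pro:structure}(a) and the next statement.
For a word~$w$, write $\lambda(w)=\log_2(|w|+2)$.

\begin{proposition}\label{pro:short}
Fix $r$ and~$t$.
Let $G$ be a finite group generated by a set~$\Sigma$ of size at most~$r$.
Suppose that $H\trianglelefteq G$ has index at most~$t$ and that $\diam^{\pm}(N)\le D$ for all subgroups $N\le\gamma_3(H)$.
Then, for every $w\in\Sigma^*$, some word of the same length and value has a power expression of size polynomial in $D$, $\log|G|$, and $\lambda(w)$.
\end{proposition}

We will read~$w$ as a path in the Cayley graph of $G/H$.
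In the next three lemmas, $X$ is a fixed finite directed graph with edge set~$E$, possibly with loops and parallel edges.
Paths are directed, may repeat edges, and are regarded as words over~$E$.
All constants may depend on~$X$.

\subsection{Compressing Paths}

\begin{lemma}\label{lem:compress}
There is a constant~$c$ such that every path~$w$ is equivalent to a path $z_1^{n_1}\cdots z_s^{n_s}$ with the same endpoints, where $s\le c\lambda(w)^c$ and all $|z_i|\le c$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.
Pick a vertex~$v$ and apply Lemma~\ref{lem:runs} to each loop at~$v$ in turn.
The result is an equivalent path with the same endpoints and with $O(\lambda(w))$ runs of loops at~$v$.
If $v$ is the only vertex, we are done.

Otherwise, these runs cut the path into $O(\lambda(w))$ pieces without loops at~$v$.
Let $X'$ be obtained from~$X$ by deleting~$v$ and adding an edge from $x$ to~$y$ for every two-edge path $x\to v\to y$ with $x,y\ne v$.
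After removing its first and last edge if necessary, each piece is the image of a path in~$X'$ under the homomorphism that expands the new edges.
We apply the induction hypothesis to these paths and expand the results.
\end{proof}

Suppose now that $X$ is strongly connected and $E\ne\emptyset$, and let $v$ be a vertex.
For each vertex~$x$, fix paths $p_x$ from $v$ to~$x$ and $p'_x$ from $x$ to~$v$, both empty if $x=v$.
The fundamental group~$\Pi$ of~$X$ at~$v$ is a subgroup of the free group on~$E$.
It is generated by the elements
\[
\psi(e)=p_xep_y^{-1}=(p_xep'_y)(p_yp'_y)^{-1},\qquad\text{where $e$ is an edge from $x$ to $y$.}
\]
Hence it is also generated by the finite set~$\mathcal C$ of the closed paths $p_xep'_y$ and $p_yp'_y$.
Extending $\psi$ to a homomorphism $E^*\to\Pi$, we have $w=\psi(w)p_x$ for every path~$w$ from $v$ to~$x$. Therefore
\begin{equation}\label{eq:error}
w\in\gamma_3(\Pi)\,w'\qquad\text{for equivalent paths $w,w'$ from $v$ to the same vertex.}
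\end{equation}

\subsection{Inserting a Factor}

An \emph{arch} is a path that uses every edge of~$X$.

\begin{lemma}\label{lem:insert}
There is a constant~$c$ with the following property.
Let $u$ be a nonempty path, and let $w$ be a path with at least $c|u|^2\lambda(w)^c$ disjoint factors that are arches.
Then $w$ is equivalent to a path with the same endpoints that has $u$ as a factor.
\end{lemma}

\begin{proof}
Let $T$ be the number of disjoint arches in~$w$.
We first produce a high power of a short arch.
Index the edges as $e_j$ with $j\in\Z/n\Z$.
Let $\tilde X$ have the vertices $(x,i)$, where $x$ is a vertex of~$X$ and $i\in\Z/n\Z$.
An edge~$e_j$ from $x$ to~$y$ gives an \emph{advancing} edge from $(x,j)$ to $(y,j+1)$, and an edge from $(x,i)$ to $(y,i)$ for each $i\ne j$.
Lift $w$ to~$\tilde X$.
Each arch contributes an advancing edge.

Apply Lemma~\ref{lem:compress} to the lift, with a constant~$c_1$ for~$\tilde X$.
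The number of advancing edges does not change.
So the result has a factor~$\tilde z^J$, where $|\tilde z|\le c_1$, the path $\tilde z$ contains an advancing edge, and $J\ge T/(c_1^2\lambda(w)^{c_1})$.
For large~$c$ we have $J\ge2$, so $\tilde z$ is closed and contains all $n$ advancing edges.
Projecting to~$X$, we find that $w$ is equivalent to a path with a factor~$z^J$, where $z$ is a closed arch of length at most~$c_1$.

There are finitely many possibilities for~$z$.
It thus suffices to show, for fixed~$z$, that some $z^j$ with $j=O(|u|^2)$ is equivalent to a path with the same endpoints and with the factor~$u$.
In the rest of the proof, closed paths and the group~$\Pi$ are based at the initial vertex of~$z$.

Call a closed path~$y$ \emph{balanced} if $\cnt(y)=j\cnt(z)$ for some $j\in\N$.
Its \emph{defect} is $\dft(y)=\area(y)-j\area(z)$, and $y\sim z^j$ if the defect is zero.
By~\eqref{eq:area}, defects add under concatenation, so they form a monoid~$M$.
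Every closed path~$x$ is a prefix of a balanced path of length $(|x|+1)|z|$.
Indeed, $(|x|+1)\cnt(z)-\cnt(x)$ is a circulation that is positive on every edge, so it has an Euler tour.

We claim that $M$ is a group.
Let $V$ be the real span of the vectors $\cnt(x)$ for closed paths~$x$.
By~\eqref{eq:area}, the map $(\cnt,\area)$ extends to a homomorphism from the free group on~$E$ to a $2$-step nilpotent group, under which $[x,x']$ maps to $(0,2\cnt(x)\wedge\cnt(x'))$.
The kernel of $\cnt$ on~$\Pi$ is $[\Pi,\Pi]$, because $\Pi/[\Pi,\Pi]$ is the first homology group of~$X$.
Applying this to $yz^{-j}$ shows that $M\subseteq\bigwedge^2V$.

Let $f$ be a linear form on $\bigwedge^2V$ that is nonnegative on~$M$.
For closed paths $x_1,x_2$, choose a closed path~$x_3$ such that $x_1x_2x_3$ is balanced, and put $v_i=\cnt(x_i)$. Then
\[
\dft(x_1^kx_2^kx_3^k)=k^2(v_1\wedge v_2+v_1\wedge v_3+v_2\wedge v_3)+O(k).
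\]
So $f$ is nonnegative on the expression in parentheses, for every ordering of $x_1,x_2,x_3$.
Reversing the order changes the sign of this expression, so $f$ vanishes on it.
Exchanging $x_1$ and $x_2$ and subtracting gives $f(v_1\wedge v_2)=0$.
Thus $f=0$, and the convex cone generated by~$M$ is all of $\bigwedge^2V$.
For $\alpha\in M$, the vector $-\alpha$ is therefore a nonnegative combination of elements of~$M$.
The coefficients can be chosen rational, as all vectors are integral.
So $-k\alpha\in M$ for some $k\ge1$, and $-\alpha=(k-1)\alpha-k\alpha\in M$.
This proves the claim.

As a subgroup of $\bigwedge^2\Z^E$, the group~$M$ has a finite basis.
Fix balanced paths whose defects are the basis vectors and their negatives.
Extend~$u$ to a closed path, and then to a balanced path~$y$ of length $O(|u|)$.
The entries of $\dft(y)$ are $O(|u|^2)$.
Hence some product~$y'$ of $O(|u|^2)$ of the fixed paths has defect $-\dft(y)$.
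Then $yy'\sim z^j$ with $j=O(|u|^2)$, as required.
\end{proof}

\subsection{Absorbing the Error}

The next proof combines three known tools: the positive law $xyzyx=yxzxy$ for $2$-step nilpotent groups~\cite{NT63}, Milnor's chain argument as in \cite[Lem.~3.1]{EMST26}, and the expansion argument of Babai and Szegedy~\cite{BS92}.

\begin{lemma}\label{lem:absorb}
Let $\varphi$ be a homomorphism from the free group on~$E$ to a finite group, and let $N=\gamma_3(\varphi(\Pi))$.
Suppose that $N\ne1$ and $\diam^{\pm}(N)\le D$.
Then there is a closed path~$u$ at~$v$ of length $O(D\log^2|N|)$ such that every element of $N\varphi(u)$ is the value of a closed path at~$v$ of length~$|u|$.
\end{lemma}

\begin{proof}
A \emph{switch} is a pair $(\sigma,\sigma')=(xyzyx,\,yxzxy)$ with $x,y\in\mathcal C$ and with $z$ empty or in~$\mathcal C$.
Its \emph{ratio} is $\rho=\varphi(\sigma')\varphi(\sigma)^{-1}$.
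We have $\sigma\sim\sigma'$ by~\eqref{eq:area}, so $\rho\in N$ by~\eqref{eq:error}.
The relation $\sigma=\sigma'$ says that $[x,y]$ commutes with $zyx$.
Together, these relations make all $[x,y]$ with $x,y\in\mathcal C$ central.
So $N$ is the normal closure of the ratios in $\varphi(\Pi)$.

Let $S_j$ be the set of all $\varphi(p)\rho\varphi(p)^{-1}$, where $\rho$ is a ratio and $p$ is a product of at most $j$ paths from~$\mathcal C$.
For some $j\le\log_2|N|$ we have $\langle S_j\rangle=\langle S_{j+1}\rangle$.
This subgroup is normal in $\varphi(\Pi)$, so $S=S_j$ generates~$N$.

We construct closed paths $u_i=p_1\sigma_1\cdots p_i\sigma_i$ one step at a time.
Let $Y_i\subseteq N$ be such that $Y_i\varphi(u_i)$ is the set of values obtained by replacing some of $\sigma_1,\dots,\sigma_i$ by their partners.
Then $Y_0=\{1\}$ and $Y_{i+1}=Y_i\cup Y_ig$.
By the choice of $p_{i+1}$ and $\sigma_{i+1}$, the element $g$ can be any element of the generating set $\varphi(u_i)S\varphi(u_i)^{-1}$ of~$N$.
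Each step adds $O(\log|N|)$ edges.

The function $\mu(g)=|Y_ig\setminus Y_i|$ satisfies $\mu(g^{-1})=\mu(g)$ and $\mu(gg')\le\mu(g)+\mu(g')$.
Its average over~$N$ is $|Y_i|(1-|Y_i|/|N|)$.
So some available~$g$ satisfies
\[
\mu(g)\ge\frac{|Y_i|}{D}\Bigl(1-\frac{|Y_i|}{|N|}\Bigr).
\]
With these choices, $|Y_i|$ grows by a factor of at least $1+1/(2D)$ per step until it exceeds $|N|/2$.
From then on, the size of its complement is multiplied by at most $1-1/(2D)$ per step.
Thus $Y_i=N$ after $O(D\log|N|)$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}[Proof of Proposition~\ref{pro:short}]
Consider the graph with vertex set $G/H$ and with an edge $(Hg,a)$ from $Hg$ to $Hga$ for each $a\in\Sigma$.
Let $\varphi(Hg,a)=a$.
Words over~$\Sigma$ correspond to paths starting at~$H$, and closed paths have values in~$H$.
There are only finitely many graphs with at most $t$ vertices and $rt$ edges, so the constants in the three lemmas can be chosen uniformly.
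Choose $T\ge2$, polynomial in $D$, $\log|G|$, and $\lambda(w)$, so large that $T$ arches suffice in Lemma~\ref{lem:insert} for all paths of length at most~$|w|$ and all factors~$u$ supplied by Lemma~\ref{lem:absorb}.

We show that every path~$y$ with $|y|\le|w|$ can be replaced by a path with the same endpoints, length, and value that has a power expression of polynomial size.
We use induction on the number of distinct edges in~$y$, the empty path being trivial.
Let $X$ be the subgraph formed by these edges.
Repeatedly cut off the shortest prefix of~$y$ that is an arch of~$X$.

Suppose that this gives fewer than $T$ arches.
Each of them misses an edge of~$X$ once its last letter is removed, and the remaining suffix also misses an edge.
So $y$ is a product of at most $T$ single edges and at most $T$ paths to which the induction hypothesis applies.
The depth of the induction is at most~$rt$, so the size remains polynomial.

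Suppose that there are at least $T$ arches.
Then $X$ is strongly connected, because $T\ge2$.
Let $v$ be the initial vertex of~$y$, and let $N=\gamma_3(\varphi(\Pi))\le\gamma_3(H)$.
If $N=1$, then Lemma~\ref{lem:compress} and~\eqref{eq:error} suffice.
Otherwise, take $u$ from Lemma~\ref{lem:absorb}.
By Lemma~\ref{lem:insert}, $y$ is equivalent to a path $y_1uy_2$ with the same endpoints.
By Lemma~\ref{lem:compress}, we may assume that $y_1$ and~$y_2$ have power expressions of polynomial size.
The path~$y_1$ is closed at~$v$, so $\varphi(y_1)$ normalizes~$N$.
Now~\eqref{eq:error} gives
\[
\varphi(y)\in N\varphi(y_1uy_2)=\varphi(y_1)\,N\varphi(u)\,\varphi(y_2).
\]
Hence replacing $u$ by a suitable closed path of the same length restores the value~$\varphi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $e$ and~$\pi$ from Proposition~\ref{pro:structure}(a).
Let $G\le\Sym(d)$ be the input group, and let $H=G^e$.
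By Theorem~\ref{thm:known}(b), the index of~$H$ is bounded by a constant.
Every subgroup $N\le\gamma_3(H)$ is a $\pi$-group.
Its exponent is at most $d^{|\pi|}$, since a permutation of prime-power order in $\Sym(d)$ has order at most~$d$.
By Theorem~\ref{thm:known}(a) and~(d), $\diam^{\pm}(N)$ is polynomial in~$d$.
So Proposition~\ref{pro:short} provides power expressions of polynomial size.
\end{proof}

\section{Solvable Varieties}\label{sec:solvable}

The induction in the last section needs a bounded alphabet.
For Theorem~\ref{thm:unbounded}(b), we use the \emph{ordered Davenport constant} $\mathsf D(N)$ of a finite group~$N$ instead.
It is the least~$n$ such that every sequence of $n$ elements of~$N$ has a nonempty subsequence whose product, in the given order, is~$1$.
For $p$-groups, Dimitrov~\cite{Dim04} bounded it by the Loewy length of the group algebra.
A cruder bound is enough here.

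\begin{lemma}\label{lem:davenport}
If $N\le\Sym(d)$ has a normal series with $h$ factors, each of prime-power order, then $\mathsf D(N)\le d^{4h}$.
\end{lemma}

\begin{proof}
First let $N$ be a nontrivial $p$-group, so that $p\le d$.
In a suitable basis of~$\F_p^d$, its elements are upper unitriangular matrices.
Given $g_1,\dots,g_n\in N$ with $n=d^4$, consider the matrix equation
\[
\prod_{i=1}^n\bigl(1+x_i^{p-1}(g_i-1)\bigr)=1
\]
over~$\F_p$.
A product of $d$ strictly upper triangular matrices is zero.
So this is a system of at most $d^2$ equations of degree at most $(p-1)(d-1)<d^2$.
It has the zero solution, and hence another solution by the Chevalley--Warning theorem.
The indices with $x_i\ne0$ give the required subsequence.

The same bound holds for every $p$-group that is a quotient of a subgroup of $\Sym(d)$, since it is a quotient of a Sylow $p$-subgroup of that subgroup.
Finally, $\mathsf D(N)\le\mathsf D(K)\,\mathsf D(N/K)$ for $K\trianglelefteq N$.
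To see this, cut a sequence into $\mathsf D(K)$ consecutive blocks of length $\mathsf D(N/K)$, choose in each block a nonempty subsequence with product in~$K$, and apply the definition of $\mathsf D(K)$ to these products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}(b)]
If $C_2\in\V$, then $\V$ contains all elementary abelian $2$-groups, and hardness follows from \cite{EG81,McL84,LR23}.

For the upper bounds, let $G=\langle\Sigma\rangle\le\Sym(d)$ be in~$\V$, and let $N=\gamma_3(G)$.
By Proposition~\ref{pro:structure}(b), $N$ is a $\pi$-group for a fixed finite set~$\pi$.
Its derived length is bounded, so its derived series can be refined to a normal series of bounded length with factors of prime-power order.
By Lemma~\ref{lem:davenport}, $n=\mathsf D(N)$ is polynomial in~$d$.

Let $\ell(g,\Sigma)\le k$.
Among the words for~$g$ of length at most~$k$, choose a word~$w$ with the fewest runs.
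Let $R=|\Sigma|^2\lceil\log_2(k^2+1)\rceil$.
We claim that $w$ has fewer than $n(R+1)$ runs, which finishes the proof.

Otherwise, cut $w$ between runs into factors $w_1,\dots,w_n$ with more than $R$ runs each.
By Lemma~\ref{lem:runs}, there are words $w'_i\sim w_i$ with at most $R$ runs.
In~$G$ we have $w'_i=b_iw_i$ with $b_i\in N$. Put
\[
h_i=(w_1\cdots w_{i-1})\,b_i\,(w_1\cdots w_{i-1})^{-1}\in N .
\]
Replacing $w_i$ by~$w'_i$ for all $i$ in a set~$J$ changes the value of~$w$ to $(\prod_{i\in J}h_i)\,g$, with the factors in increasing order.
For some nonempty~$J$, this value is~$g$.
The new word has the same length as~$w$ and fewer runs, a contradiction.
\end{proof}

\section{Two Generators}\label{sec:two}

Fix~$c$, and let $G=\langle a,b\rangle$ be a finite $c$-step nilpotent group.
Let $\Lambda$ be the lattice of all $(i,j)\in\Z^2$ with $a^ib^j\in\gamma_2(G)$.
Let $e$ be the largest integer with $\Lambda\subseteq e\Z^2$, and let $n=\lceil\log_2e\rceil+1$.
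For $(i,j)\in\Lambda$, taking commutators with $a$ and~$b$ shows that $[b,a]^i,[b,a]^j\in\gamma_3(G)$.
Hence the exponent of $\gamma_2(G)/\gamma_3(G)$ divides~$e$, and so does that of every later factor of the lower central series.

\begin{lemma}\label{lem:two}
There is a constant $C=C(c)$ with the following property.
If $x,y\ge Cn$ and $x+y\ge e-1$, then every element of $a^xb^y\gamma_2(G)$ is represented by a word of length $x+y$ with $O(n)$ runs.
\end{lemma}

\begin{proof}
By symmetry, assume $x\ge y$, so that $x\ge(e-1)/2$.
We consider pairs $(u,u')$ of words with the same letter counts, and call the value of $u^{-1}u'$ their quotient.
The pair $(a^tb^s,b^sa^t)$ has quotient $[b,a]^{st}$ modulo $\gamma_3(G)$.
If $(u,u')$ has quotient $z\in\gamma_i(G)$ and $v\in\{a,b\}$, then the pair $(uvu'u'u,\,u'vuuu')$ has quotient $[z,v]$ modulo $\gamma_{i+2}(G)$.
Indeed, modulo this subgroup its members equal $uvu^3z^2[z,u]^3$ and $uvu^3z^2[z,u]^3[z,v]$.

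Fix a power of two~$s_0$.
For $0\le j<n$, write $2^j=st$ with $s=\min\{s_0,2^j\}$.
For every left-normed commutator $z=[b,a,v_3,\dots,v_i]$ in $a$ and~$b$ with $2\le i\le c$, we obtain a pair of \emph{level}~$i$ with quotient $z^{2^j}$ modulo $\gamma_{i+1}(G)$.
Its members have $O(1)$ runs, $O(s_0)$ letters~$b$, and $O(1+2^j/s_0)$ letters~$a$.

Concatenate the first members of all these pairs.
This uses $O(s_0n)$ letters~$b$ and $O(n+e/s_0)$ letters~$a$.
If first $s_0$ and then $C$ are chosen large enough, we can append powers of $a$ and~$b$ to reach the letter counts $(x,y)$.
Exchanging the members of a pair of level~$i$ multiplies the value by $z^{2^j}$ modulo $\gamma_{i+1}(G)$.
The commutators~$z$ of level~$i$ generate $\gamma_i(G)/\gamma_{i+1}(G)$, whose exponent is less than~$2^n$.
So we can reach any value in the coset by treating the levels $2,\dots,c$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
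Suppose that $\diam(G,\{a,b\})\le k$.
We show that every $g\in G$ is then represented by a word of length at most~$k$ with $O(n)$ runs.
The latter condition can be checked in \PiP, and it clearly implies the former.

Let $(\alpha,\beta)$ be a nonzero vector in $\Lambda\cap\N^2$ with minimal sum.
By symmetry, assume $\alpha\ge e$.
The letter counts of any word for $a^{\alpha-1}b^{\beta+e-1}$ are both congruent to $-1$ modulo~$e$.
So they have the form $(e-1+i,\,e-1+j)$ with $i,j\ge0$, and $(e+i,j)\in\Lambda$.
Minimality gives $e+i+j\ge\alpha+\beta$, and therefore
\[
k\ge\alpha+\beta+e-2 .
\]

Now take a word for~$g$ with letter counts $(x,y)$, where $x+y\le k$.
If $\min\{x,y\}<Cn$, then it already has $O(n)$ runs.
Otherwise, if $x+y\ge e-1$, we apply Lemma~\ref{lem:two}.
In the remaining case, we apply the lemma to $(x+\alpha,y+\beta)$, whose sum lies between $e$ and~$k$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

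For a bounded number of generators, Theorems~\ref{thm:main} and~\ref{thm:bounded} cover every variety.
For an unbounded number, we fall short of a classification of all varieties.
Varieties of finite exponent have polynomial diameter by Theorem~\ref{thm:known}(a) and~(d).
So the open case consists of the nonsolvable varieties of infinite exponent that contain neither $\Nil$ nor any~$\AAp$.
Proposition~\ref{pro:structure}(b) applies to them as well.
The proof in Section~\ref{sec:solvable} would therefore extend if $\mathsf D(N)$ were polynomial in~$d$ for all $\pi$-subgroups $N\le\Sym(d)$, for each fixed finite~$\pi$.
We do not know this even for the direct powers of the alternating group of degree five.

It would also be interesting to find the least number of generators for which \BDiameter\ is \PSPACE-hard in $3$-step nilpotent groups.
Unless $\PSPACE=\PiP$, it lies between $3$ and~$r_0$.

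\begin{thebibliography}{EMST26}

\bibitem[Bod24]{Bod24}
C.~Bodart. Membership problems in nilpotent groups. arXiv:2401.15504, 2024.

\bibitem[BS92]{BS92}
L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.}, 1:1--11, 1992.

\bibitem[Dim04]{Dim04}
V.~Dimitrov. On the strong Davenport constant of nonabelian finite $p$-groups. \emph{Math. Balkanica}, 18:131--140, 2004.

\bibitem[EG81]{EG81}
S.~Even and O.~Goldreich. The minimum-length generator sequence problem is NP-hard. \emph{J. Algorithms}, 2:311--313, 1981.

\bibitem[EMST26]{EMST26}
S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey. Diameter bounds for arbitrary finite groups and applications. arXiv:2604.15303, 2026.

\bibitem[ES06]{ES06}
F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34:564--568, 2006.

\bibitem[FHL80]{FHL80}
M.~Furst, J.~E. Hopcroft, and E.~M. Luks. Polynomial-time algorithms for permutation groups. In \emph{FOCS 1980}, pages 36--41.

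\bibitem[Gro71]{Gro71}
J.~R.~J. Groves. Varieties of soluble groups and a dichotomy of P.~Hall. \emph{Bull. Austral. Math. Soc.}, 5:391--410, 1971.

\bibitem[HH56]{HH56}
P.~Hall and G.~Higman. On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem. \emph{Proc. London Math. Soc. (3)}, 6:1--42, 1956.

\bibitem[Jer85]{Jer85}
M.~Jerrum. The complexity of finding minimum-length generator sequences. \emph{Theoret. Comput. Sci.}, 36:265--289, 1985.

\bibitem[Jon74]{Jon74}
G.~A. Jones. Varieties and simple groups. \emph{J. Austral. Math. Soc.}, 17:163--173, 1974.

\bibitem[Loh26]{Loh26}
M.~Lohrey. The parameterized diameter problem for permutation groups. arXiv:2612.04549, 2026.

\bibitem[LR23]{LR23}
M.~Lohrey and A.~Rosowski. On the complexity of diameter and related problems in permutation groups. In \emph{ICALP 2023}, LIPIcs 261, pages 134:1--134:18.

\bibitem[LT26]{LT26}
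M.~Lohrey and A.~Thumm. Word length and diameter in permutation groups. arXiv:2609.26307, 2026.

\bibitem[Mag39]{Mag39}
W.~Magnus. On a theorem of Marshall Hall. \emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem[McL84]{McL84}
A.~M. McLoughlin. The complexity of computing the covering radius of a code. \emph{IEEE Trans. Inform. Theory}, 30:800--804, 1984.

\bibitem[Min67]{Min67}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[NT63]{NT63}
B.~H. Neumann and T.~Taylor. Subsemigroups of nilpotent groups. \emph{Proc. Roy. Soc. London Ser. A}, 274:1--4, 1963.

\bibitem[Zel91]{Zel91}
E.~I. Zelmanov. Solution of the restricted Burnside problem for groups of odd exponent. \emph{Math. USSR-Izv.}, 36:41--60, 1991; Solution of the restricted Burnside problem for $2$-groups. \emph{Mat. Sb.}, 182:568--592, 1991.

\end{thebibliography}

\end{document}
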